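\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\ms}{\mathbb{S}^{n-1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title[Critical Strauss problem]{Critical nonlinearities and sharp lifespan for the Strauss problem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
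We study $\pa_t^2u-\Delta u=|u|^p\mu(|u|)$ on $\R^n$, $n\ge2$, where $p$ is the Strauss power and $\mu$ is nondecreasing. For $n\ge4$ we assume subconformal growth at large $|u|$. We prove that small compactly supported data give global solutions if and only if $\int_0^1\mu^p(\la)\la^{-1}d\la<\infty$, as conjectured by Wang and Zhang. If the integral diverges, every nontrivial solution blows up, and the lifespan $T$ for data of small size $\vep$ satisfies $\int_{1/T}^1\mu^p(\la)\la^{-1}d\la\sim\vep^{-p(p-1)}$. No symmetry or sign condition is imposed on the data. For $\mu\equiv1$ this gives the sharp critical lifespan in every dimension. The main tool is an estimate for the wave propagator between dyadic regions in null coordinates.
\end{abstract}

\maketitle

\section{Introduction}

John \cite{John} discovered that $1+\sqrt2$ separates blow up from small data global existence for the equation $\Box u=|u|^p$ in three space dimensions, where $\Box=\pa_t^2-\Delta$. Strauss \cite{Strauss} predicted that in dimension $n\ge2$ the threshold is the positive root $p_S(n)$ of
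\[
(n-1)p^2-(n+1)p-2=0 .
\]
Global existence for $p_S(n)<p\le (n+3)/(n-1)$ was proved by Glassey \cite{Gl2} for $n=2$ and by Georgiev--Lindblad--Sogge \cite{GLS} in general; see also Tataru \cite{Tataru}. Blow up for $p\le p_S(n)$ is due to Glassey \cite{Gl1}, Sideris \cite{Sideris}, Schaeffer \cite{Schaeffer}, Yordanov--Zhang \cite{YZ} and Zhou \cite{Zhou07}.

This paper locates the threshold on a finer scale than that of powers. From now on $p=p_S(n)$, and we consider
\begin{equation}\label{nlw}
\begin{cases}
\Box u=F(u):=|u|^p\mu(|u|), & t>0,\ x\in\R^n,\\
u(0,x)=\vep f(x),\quad u_t(0,x)=\vep g(x),
\end{cases}
\end{equation}
with $\vep>0$ and compactly supported $f,g$. The lifespan is denoted by $T(\vep)$.

\subsection{Earlier results}

\subsubsection{The lifespan at the critical power}
For $\mu\equiv1$ the expected estimate is
\begin{equation}\label{classical}
\exp\big(c\vep^{-p(p-1)}\big)\le T(\vep)\le\exp\big(C\vep^{-p(p-1)}\big).
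\end{equation}
Zhou \cite{Zhou92,Zhou93} proved it for $n=2,3$. For $n\ge4$, the upper bound was obtained by Takamura--Wakasa \cite{TW} and Zhou--Han \cite{ZH} under positivity conditions on the data. See \cite{WY,ITW} for perturbed equations. The lower bound was proved by Lindblad--Sogge \cite{LS} when $n\le8$ or the data are radial. To our knowledge it has remained open for general data when $n\ge9$; compare \cite[Section 2]{TW14} and \cite[Section 1]{WZ}.

\subsubsection{Dini conditions for related equations}
Ebert--Girardi--Reissig \cite{EGR} multiplied the critical power of the damped wave equation by a modulus of continuity $\mu$, and found the threshold $\int_0^1\mu(\la)\la^{-1}d\la<\infty$. Chen--Palmieri \cite{CP} met the same condition for nonlinearities depending on $u_t$.

\subsubsection{The generalized Strauss conjecture}
Problem \eqref{nlw} was introduced by Chen--Reissig \cite{CR}. For $n\ge2$ and nonnegative data they proved blow up when $\lim_{\la\to0}\mu(\la)(\log1/\la)^{1/p}$ is large, under a convexity assumption. They also obtained global radial solutions for $n=3$ under a logarithmic smallness condition on $\mu$.

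The closest work to ours is that of Wang--Zhang \cite{WZ}. For $n=3$, increasing $\mu$ and $F\in C^2$, they proved small data global existence under the Dini type condition
\begin{equation}\label{dini}
\int_0^1\frac{\mu^p(\la)}{\la}\,d\la<\infty .
\end{equation}
If \eqref{dini} fails and $\la\mu'(\la)/\mu(\la)\to0$ as $\la\to0$, they proved blow up for $f=0$ and radial $g\ge0$, $g\not\equiv0$, with
\begin{equation}\label{WZlife}
c\vep^{-p(p-1)}\le\int_{1/T(\vep)}^1\frac{\mu^p(\vep\la)}{\la}\,d\la\le C\vep^{-p(p-1)-\delta/p}
\end{equation}
for any small $\delta>0$. They conjectured \cite[Conjecture 1.6]{WZ} that \eqref{dini} is the criterion in every dimension, for increasing $\mu$ satisfying such derivative conditions. They noted that high dimensions may require a hypothesis on $\mu$ at infinity, and they expected none to be needed for $n=2$.

\subsection{The expected mechanism}
The following computation is only a motivation. Put $\rho=(n-1)/2$, so that the equation defining $p$ reads
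\begin{equation}\label{strauss}
\rho p=\rho+1+\frac1p,\qquad\text{equivalently}\qquad\frac1p=\rho\,\frac{p-1}{p+1}.
\end{equation}
As in \cite{WZ}, but without the factor $\vep$, we introduce
\begin{equation}\label{defA}
A(T)=\int_{1/T}^1\frac{\mu^p(\la)}{\la}\,d\la,\qquad 1\le T\le\infty .
\end{equation}
The quantity $H(t)=t^{\rho(p-2)}\|u(t)\|_{L^p}^p$ has size $\vep^p$ for a free wave. The source acting at times comparable to $b$ should produce, in the region $t-|x|\sim b$, a wave of amplitude $t^{-\rho}b^{-1/p}\mu(1/b)H(b)$. These regions are disjoint for different dyadic $b$, which suggests
\[
H(t)\approx\vep^p+\int_1^t\mu^p(1/b)H^p(b)\,\frac{db}{b}.
\]
This is the equation $dH/dA=H^p$, whose solution explodes at $A\sim\vep^{-p(p-1)}$. The difficulty for $n\ge4$ is that the fundamental solution changes sign and loses derivatives in $L^\infty$, while $F$ has little regularity.

\subsection{Main results}
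We make the following hypothesis.
\begin{itemize}
\item[(H)] The function $\mu:[0,\infty)\to[0,\infty)$ is nondecreasing and $F$ is locally Lipschitz. If $n\ge4$, there is $P\in\big(p,\frac{n+3}{n-1}\big)$ such that $|F'(u)|\le C|u|^{P-1}$ for a.e.\ $|u|\ge1$.
\end{itemize}
We set
\[
q=P+1\quad\text{if }n\ge4,\qquad\qquad q=\infty,\ \ P=p+1\quad\text{if }n=2,3 .
\]
The data $(f,g)\in C^{[n/2]+2}\times C^{[n/2]+1}$ are supported in $\{|x|\le R\}$, so the free wave $u^0$ with these data is $C^2$. Let $L$ be the Duhamel operator. A \emph{solution on $[0,T)$} is a function $u$ that is supported in $\{|x|\le t+R\}$, belongs to $L^q([0,S]\times\R^n)$ for all $S<T$, and satisfies
\begin{equation}\label{ie}
u=\vep u^0+LF(u).
\end{equation}
Solutions are unique, and $T(\vep)$ is the supremum of the $T$ for which one exists. Remark \ref{regularity} compares this notion with classical and energy solutions.

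\begin{thm}[Global and long time existence]\label{thm-exist}
Let $n\ge2$ and assume (H). For any data $(f,g)$ there are $c_0,\vep_0>0$ such that, if $0<\vep\le\vep_0$, problem \eqref{nlw} has a unique solution on $[0,T)$ for every $T\in[1,\infty]$ with
\[
A(T)\le c_0\vep^{-p(p-1)} .
\]
In particular, if \eqref{dini} holds, the solution is global for all small $\vep$.
\end{thm}

\begin{thm}[Blow up and sharp lifespan]\label{thm-blow}
Let $n\ge2$, assume (H), and suppose that \eqref{dini} fails. If $(f,g)\ne(0,0)$, then $T(\vep)<\infty$ for every $\vep>0$. Moreover, there are $c,C>0$ such that for all small $\vep$,
\begin{equation}\label{life}
c\vep^{-p(p-1)}\le A(T(\vep))\le C\vep^{-p(p-1)} .
\end{equation}
\end{thm}

\begin{cor}
For $\Box u=|u|^{p_S(n)}$, the estimate \eqref{classical} holds for small $\vep$ in every dimension $n\ge2$ and for all nontrivial data $(f,g)$.
\end{cor}

\begin{remark}
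The assumptions of \cite[Conjecture 1.6]{WZ} imply that $F\in C^1$. Hence the two theorems prove that conjecture as stated for $n=2,3$. For $n\ge4$ they prove it under a condition at infinity of the kind anticipated there. We do not determine the weakest such condition, and for $n\ge4$ we do not claim that the solutions are bounded.

The integral in \eqref{WZlife} differs from $A(T(\vep))$ by $O(\log1/\vep)$. So for $n=3$, Theorem \ref{thm-blow} removes the loss $\delta$, the condition on $\mu'$, and the symmetry and sign conditions on the data.
\end{remark}

\begin{remark}
Let $\mu(\la)=(\log1/\la)^{-\gamma}$ near $0$, with $\gamma\ge0$. In every dimension, small solutions are global if $\gamma>1/p$. Otherwise,
\[
\log T(\vep)\sim\vep^{-\frac{p(p-1)}{1-\gamma p}}\quad(\gamma<1/p),\qquad
\log\log T(\vep)\sim\vep^{-p(p-1)}\quad(\gamma=1/p).
\]
\end{remark}

Monotonicity is our only structural assumption on $\mu$ near $0$, and it cannot be dropped from Theorem \ref{thm-blow}.

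\begin{prop}\label{prop-mono}
For every $n\ge2$ there is a bounded $\mu\ge0$, smooth on $(0,\infty)$, such that $F$ is Lipschitz and \eqref{dini} fails, but \eqref{nlw} has a global solution for any $(f,g)$ and all small $\vep$.
\end{prop}

We now describe the proofs. For existence we use the weight $(t+|x|)^{\rho}(t-|x|)^{1/p}$ of John's method. We replace pointwise bounds by $L^q$ averages over dyadic regions in $t\pm|x|$, and we sum in $\ell^p$ over the dyadic values of $t-|x|$. The new ingredient is Proposition \ref{prop-block}, which is proved in the hyperbolic coordinates of Tataru \cite{Tataru}. The dual exponents used in \cite{GLS,Tataru} correspond to $q=p+1$. For $q>p+1$ our estimate gains an off-diagonal decay, and this gives the sharp exponent $p(p-1)$. The nonlinear argument is in Section \ref{sec-exist}.

For blow up, in Section \ref{sec-blow}, we use the test functions of Yordanov--Zhang \cite{YZ}, with a scaling parameter as in Wakasa--Yordanov \cite{WY}. Our lower bound for $H$ is a variant of the Radon transform argument in \cite{YZ}. We then apply a form of the slicing method of Agemi--Kurokawa--Takamura \cite{AKT}. The plan of showing that a global solution must vanish for large times goes back to John \cite{John}. Proposition \ref{prop-mono} is proved in Section \ref{sec-mono}.

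\subsection*{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $n,\mu,f,g,R$ and the Lebesgue exponents, but not on $\vep$, $T$ or the summation indices. The measure $d\omega$ on $\ms$ has total mass one. The exponent dual to $q$ is $q'$, and
\[
q_c=\frac{2(n+1)}{n-1}=2+\frac2\rho .
\]
Thus $p+1<q<q_c$ when $n\ge4$.

\section{Preliminary}\label{sec-pre}

\subsection{Linear theory and uniqueness}
We use three classical facts, valid for all $n\ge2$.

First, $LG=E*G$, where the forward fundamental solution is given for $t>0$ by
\begin{equation}\label{fund}
E=\tfrac12\pi^{-\rho}\chi_+^{-\rho}(t^2-|x|^2);
\end{equation}
see \cite[Section 6.2]{Hor}. The distribution $\chi_+^{-\rho}(z)$ is homogeneous of degree $-\rho$. It equals $\delta^{(\rho-1)}$ if $\rho$ is an integer, and it is the $(\rho-\frac12)$-th derivative of $\pi^{-1/2}z_+^{-1/2}$ otherwise. In particular $E\ge0$ for $n=2,3$.

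Second, we have the Strichartz estimate \cite{Str,Sogge}
\begin{equation}\label{strichartz}
\|LG\|_{L^{q_c}(\R^{1+n})}+\|(LG,\pa_tLG)\|_{C_b(\R;\dot H^{1/2}\times\dot H^{-1/2})}\lesssim\|G\|_{L^{q_c'}(\R^{1+n})} .
\end{equation}

Third, the Laplacian of hyperbolic space satisfies $-\Delta_{\hn}\ge\rho^2$ on $L^2(\hn)$.

\begin{lem}\label{lem-contr}
Let $\Omega=[0,S]\times B$, where $B$ is a ball, and let $N>0$. There is $K\ge1$ such that
\[
\big\|e^{-Kt}L(F(u)-F(v))\big\|_{L^q(\Omega)}\le\tfrac12\big\|e^{-Kt}(u-v)\big\|_{L^q(\Omega)}
\]
whenever $u,v$ are supported in $\Omega$ and $\|u\|_{L^q},\|v\|_{L^q}\le N$. Consequently, solutions of \eqref{ie} are unique.
\end{lem}

\begin{proof}
For $n\le3$, positivity gives $\|LG(t)\|_{L^\infty}\le\int_0^t(t-s)\|G(s)\|_{L^\infty}ds$. The claim follows because $F$ is Lipschitz on $[-N,N]$.

For $n\ge4$, (H) gives $|F(u)-F(v)|\lesssim(1+|u|+|v|)^{P-1}|u-v|$. Since $q/P=q'$, H\"older's inequality yields
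\[
\|e^{-Kt}(F(u)-F(v))\|_{L^{q'}(\Omega)}\le C_{N,\Omega}\|e^{-Kt}(u-v)\|_{L^q(\Omega)} .
\]
Let $\Omega_a=\Omega\cap\{a\le Kt<a+1\}$ for $a=0,1,\dots$, and let $\theta=1/q-1/q_c>0$. By \eqref{strichartz} and H\"older's inequality,
\[
\|L(\one_{\Omega_b}G)\|_{L^q(\Omega_a)}\le C_\Omega K^{-\theta}\|G\|_{L^{q'}(\Omega_b)},
\]
and the left side vanishes if $a<b$. Young's inequality with the kernel $e^{-|a-b|}$ and the inclusion $\ell^{q'}\subset\ell^q$ give $\|e^{-Kt}LG\|_{L^q(\Omega)}\le C_\Omega K^{-\theta}\|e^{-Kt}G\|_{L^{q'}(\Omega)}$. It remains to take $K$ large.
\end{proof}

\begin{remark}\label{regularity}
Every solution belongs to $C([0,T);L^2)$, by \eqref{strichartz} and the compact support. If $n=3$ and $F\in C^2$, the local classical solution persists as long as it is bounded \cite[Theorem I.5.1]{Sogge}. Our solutions are then the classical solutions considered in \cite{WZ}.

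If $n\ge4$, Lemma \ref{lem-contr} applied to $u$ and its spatial translates shows that $\nabla u\in L^q$ on each strip $[0,S]\times\R^n$, $S<T$. Hence $\nabla F(u)\in L^{q_c'}$ there, and $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ by \eqref{strichartz}. Conversely, an energy solution supported in the cone lies in $L^q$ on such strips, by Sobolev embedding. So $T(\vep)$ is also the lifespan of the energy solution.
\end{remark}

\subsection{An estimate between dyadic regions}
Let
\[
\bar t=t+R+1,\qquad\alpha=\bar t-|x|,\qquad\beta=\bar t+|x| .
\]
The cone $\cC=\{|x|\le t+R\}=\{\alpha\ge1\}$ is the disjoint union of the sets
\[
D_{jk}=\{e^j\le\beta<e^{j+1},\ e^k\le\alpha<e^{k+1}\},\qquad 0\le k\le j,
\]
and $|D_{jk}|\sim e^{nj+k}$. We write
\[
[u]_{r,jk}=\Big(\frac1{|D_{jk}|}\int_{D_{jk}}|u|^r\,dx\,dt\Big)^{1/r},
\]
with the usual meaning for $r=\infty$. In this subsection $q$ is a free exponent.

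\begin{prop}\label{prop-block}
Suppose that $2<q<q_c$ and $q'\le r\le q$, or that $n\le3$ and $q=r=\infty$. Let $G\in L^r$ vanish outside $D_{il}$. Then $LG=0$ on $D_{jk}$ unless $j\ge i$ and $k\ge l$, and
\begin{equation}\label{block}
[LG]_{q,jk}\lesssim e^{-\rho j+(\rho+1)i+l}\,\Lambda_r(k-i)\,[G]_{r,il},
\end{equation}
where
\[
\Lambda_r(m)=\begin{cases}e^{-\rho(1-2/q)m},&m\ge0,\\ e^{\rho(1/r-1/q)|m|},&m\le0.\end{cases}
\]
\end{prop}

\begin{proof}
The first assertion holds because $\alpha$ and $\beta$ are nondecreasing along future directed causal segments. Assume therefore that $j\ge i$ and $k\ge l$.

\emph{Step 1. Hyperbolic coordinates.}
Write $(\bar t,x)=e^sy$ with $y=(\cosh\xi,\omega\sinh\xi)\in\hn$. Then $\alpha=e^{s-\xi}$, $\beta=e^{s+\xi}$ and $dx\,dt=e^{(n+1)s}ds\,dy$. Moreover
\[
\Box(e^{-\rho s}w)=e^{-(\rho+2)s}(\pa_s^2-\Delta_{\hn}-\rho^2)w .
\]
Put $w=e^{\rho s}LG$ and $W=e^{(\rho+2)s}G$. Then $w=\cL W$, where $\cL$ is the forward solution operator of $\pa_s^2-\Delta_{\hn}-\rho^2$. The Minkowski square of $e^sy-e^{s'}y'$ is $2e^{s+s'}(\cosh(s-s')-\cosh\dist(y,y'))$. By \eqref{fund}, the kernel of $\cL$ for $s>s'$ is therefore
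\begin{equation}\label{kernelH}
c_n\chi_+^{-\rho}\big(\cosh(s-s')-\cosh\dist(y,y')\big).
\end{equation}

Set
\[
s_0=\frac{j+k}2,\quad d=\frac{j-k}2,\quad s_0'=\frac{i+l}2,\quad d'=\frac{i-l}2,\quad\sigma=s_0-s_0',
\]
and observe that
\[
m:=k-i=\sigma-d-d' .
\]
On $D_{jk}$ we have $0\le s-s_0<1$ and $|\xi-d|<\frac12$. So $D_{jk}$ lies in the cylinder
\[
Z=\{|s-s_0|\le2,\ |\xi-d|\le1\},
\]
and both sets have $ds\,dy$ measure comparable to $e^{2\rho d}$. Define $Z'\supset D_{il}$ in the same way. We write $\bar L^r$ for the Lebesgue space of a set equipped with the normalized measure $ds\,dy$. Then \eqref{block} is equivalent to
\begin{equation}\label{blockH}
\|w\|_{\bar L^q(D_{jk})}\lesssim\kappa\,\Lambda_r(m)\|W\|_{\bar L^r(D_{il})},\qquad\kappa:=e^{\rho(d'-d)} .
\end{equation}

\emph{Step 2. The case $\sigma<6$.}
Here $|d-d'|\le\sigma$ and $m=-2d'+O(1)$, so $\kappa\Lambda_r(m)\sim e^{2\rho d'(1/r-1/q)}$. It thus suffices to prove $\|w\|_{L^q(D_{jk})}\lesssim\|W\|_{L^r}$ for the measure $ds\,dy$.

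Let $q<q_c$. Since $\rho q_c=(\rho+2)q_c'=n+1$, estimate \eqref{strichartz} says that $\cL$ maps $L^{q_c'}(\R\times\hn)$ to $L^{q_c}(\R\times\hn)$. Take a maximal $1$-separated set $\{y_a\}$ in $\hn$. The balls $B(y_a,1)$ cover $\hn$, and the balls $B(y_a,9)$ have bounded overlap. As $s-s'<7$ on $D_{jk}\times D_{il}$, finite propagation speed and H\"older's inequality give
\[
\|w\|_{L^q(D_{jk}\cap(\R\times B(y_a,1)))}\lesssim\|W\|_{L^r(\R\times B(y_a,9))} .
\]
We sum over $a$, using $r\le q$.

If $q=r=\infty$ and $n\le3$, then $\cL$ is positive. We bound $|w|$ by the solution of $w''-\rho^2w=\|W\|_{L^\infty}$ with zero data at $s=s_0'$.

\emph{Step 3. Kernel bounds for $\sigma\ge6$.}
Now $2\le\sigma-4\le s-s'\le\sigma+4$ on $Z\times Z'$. Fix $\varphi\in C_c^\infty((-\frac12,\frac12))$ with $\varphi\ge0$ and $\int\varphi=1$. Let $\psi_0=\varphi$, and for $\nu\ge1$ let
\[
\psi_\nu(s)=2^\nu\varphi(2^\nu s)-2^{\nu-1}\varphi(2^{\nu-1}s).
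\]
Define $\cL_\nu W=\psi_\nu*_s\cL W$. Then $\cL W=\sum_{\nu\ge0}\cL_\nu W$ in the sense of distributions.

By \eqref{kernelH}, at $\tau=s-s'\ge2$ and $\delta=\dist(y,y')$ the kernel of $\cL_\nu$ is
\[
K_\nu=c_n\int\psi_\nu(\tau-\tau')\chi_+^{-\rho}(\cosh\tau'-\cosh\delta)\,d\tau' .
\]
It vanishes if $\delta>\tau+1$. The substitution $z=\cosh\tau'/\cosh\tau$ gives
\[
K_\nu=c_n(\cosh\tau)^{-\rho}\big\langle\chi_+^{-\rho}(\cdot-z_0),h\big\rangle,\qquad z_0=\frac{\cosh\delta}{\cosh\tau}.
\]
Here $h$ is supported in an interval of length $O(2^{-\nu})$, and $|h^{(N)}|\lesssim_N2^{\nu(N+1)}$ uniformly in $\tau\ge2$. If $\rho$ is an integer, the pairing is $\pm h^{(\rho-1)}(z_0)$. Otherwise it is $\pm\pi^{-1/2}\int(z-z_0)_+^{-1/2}h^{(\rho-1/2)}(z)\,dz$. In both cases it is $O(2^{\rho\nu})$. Hence
\begin{equation}\label{Kbound}
|K_\nu|\lesssim2^{\rho\nu}e^{-\rho\sigma}\one_{\{\delta\le\sigma+5\}}\qquad\text{on }Z\times Z'.
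\end{equation}

We claim that, for a fixed point of either cylinder, the proportion of the other cylinder on which $\delta\le\sigma+5$ is $O(\min\{1,e^{\rho m}\})$. If $\min\{d,d'\}<2$, then $m\ge-4$ because $j\ge i$ and $k\ge l$, and there is nothing to prove. Otherwise, the identity
\[
\cosh\delta=\cosh(\xi-\xi')+\tfrac12\sinh\xi\,\sinh\xi'\,|\omega-\omega'|^2
\]
forces $|\omega-\omega'|^2\lesssim e^{\sigma-d-d'}=e^m$. This defines a cap of measure $O(e^{\rho m})$ in $\ms$, which proves the claim.

Regard $\cL_\nu$ as an operator from $Z'$ to $Z$ with normalized measures. Its kernel is then $|Z'|K_\nu$, and $|Z'|e^{-\rho\sigma}\sim\kappa e^{-\rho m}$. So \eqref{Kbound} and the claim give
\begin{align}
\|\cL_\nu\|_{\bar L^1\to\bar L^\infty}&\lesssim2^{\rho\nu}\kappa\,e^{-\rho m},\label{e1}\\
\|\cL_\nu\|_{\bar L^\infty\to\bar L^\infty}+\|\cL_\nu\|_{\bar L^1\to\bar L^1}&\lesssim2^{\rho\nu}\kappa\min\{1,e^{-\rho m}\}.\label{e2}
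\end{align}

This settles the case $n\le3$, $q=r=\infty$. Indeed, $|W|\le\|W\|_{L^\infty}\,\varphi*_s\one_{Z'}$, so positivity gives $|w|\le\|W\|_{L^\infty}\cL_0\one_{Z'}$. Then \eqref{e2} with $\nu=0$ implies \eqref{blockH}.

\emph{Step 4. Energy and interpolation.}
We also have
\begin{equation}\label{e3}
\|\cL_\nu\|_{\bar L^2\to\bar L^2}\lesssim2^{-\nu}\kappa .
\end{equation}
For $\nu=0$ this follows from \eqref{e2}. For $\nu\ge1$, write $\psi_\nu=\Psi_\nu'$ with $\Psi_\nu$ compactly supported and $\|\Psi_\nu\|_{L^1}\lesssim2^{-\nu}$. Since $-\Delta_{\hn}-\rho^2\ge0$, the energy inequality gives
\[
\|\pa_s\cL W(s)\|_{L^2(\hn)}\le\int\|W(s')\|_{L^2(\hn)}\,ds'\le2\|W\|_{L^2(Z')}
\]
for $W$ supported in $Z'$. Thus $\cL_\nu W=\Psi_\nu*_s\pa_s\cL W$ satisfies $\|\cL_\nu W\|_{L^2(Z)}\lesssim2^{-\nu}\|W\|_{L^2(Z')}$. This is \eqref{e3}, because $(|Z'|/|Z|)^{1/2}\sim\kappa$.

Apply the Riesz--Thorin theorem to \eqref{e1}, the $\bar L^\infty$ bound in \eqref{e2}, and \eqref{e3}, with the respective nonnegative weights
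\[
\frac1r-\frac1q,\qquad1-\frac1r-\frac1q,\qquad\frac2q .
\]
The result is
\[
\|\cL_\nu\|_{\bar L^r\to\bar L^q}\lesssim2^{\nu(\rho(1-2/q)-2/q)}\,\kappa\,\Lambda_r(m).
\]
The coefficient of $\nu$ is negative exactly when $q<q_c$. Summation over $\nu$ proves \eqref{blockH}.
\end{proof}

\section{Global and long time existence: proof of Theorem \ref{thm-exist}}\label{sec-exist}

We return to the exponent $q$ fixed after (H). Functions on $[0,T)\times\R^n$ are extended by zero. For $u$ supported in $\cC$, define
\[
a_{jk}(u)=e^{\rho j+k/p}[u]_{q,jk},\qquad\|u\|_X=\sup_{j\ge0}\Big(\sum_{k=0}^ja_{jk}(u)^p\Big)^{1/p}.
\]
Let $\Theta_r(m)=e^{m/p}\Lambda_r(m)$. By Proposition \ref{prop-block} and \eqref{strauss},
\begin{equation}\label{master}
a_{jk}(LG)\lesssim\sum_{i=0}^j\sum_{l=0}^i\Theta_r(k-i)\,e^{\rho pi+l}[G]_{r,il}
\end{equation}
for $r=q/b$ and any $b\in[1,P]$. When $q=\infty$, this means $r=\infty$.

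Since $q>p+1$, the second form of \eqref{strauss} shows that
\[
\eta:=\min\Big\{\rho\Big(1-\frac2q\Big)-\frac1p,\ \frac1p-\frac{\rho(p-1)}q\Big\}>0 .
\]
Therefore, for $k,i\ge0$,
\begin{equation}\label{theta}
\Theta_{q/p}(k-i)\le e^{-\eta|k-i|},\qquad\Theta_{q/P}(k-i)\le e^{-\eta|k-i|}e^{\rho(P-p)i/q},
\end{equation}
where the second bound uses $k-i\ge-i$.

The free wave belongs to $X$. To see this, take a smooth $\chi(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Then
\[
u^0=(1-\chi)u^0+L(\chi''u^0+2\chi'\pa_tu^0).
\]
Both $(1-\chi)u^0$ and the source are bounded and meet only finitely many $D_{il}$. By \eqref{master} and \eqref{theta}, $a_{jk}(u^0)\lesssim e^{-\eta k}$. Thus $\|u^0\|_X\le C_0$ for some $C_0>0$.

\begin{lem}\label{lem-nonlin}
Let $1\le T\le\infty$ with $A(T)<\infty$. If $u$ is supported in $\cC\cap\{0\le t<T\}$ and $\|u\|_X\le1$, then
\[
\|\one_{[0,T)}LF(u)\|_X\lesssim(1+A(T))^{1/p}\|u\|_X^p .
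\]
\end{lem}

\begin{proof}
Let $h_i=e^{-i/8}$. On $D_{il}$, write $F(u)=G_1+G_2$ with $G_1=F(u)\one_{\{|u|\le h_i\}}$. Then
\[
|G_1|\le\mu(h_i)|u|^p,\qquad|G_2|\lesssim h_i^{p-P}|u|^P .
\]
For the second bound we use $\mu\le\mu(1)$ where $|u|\le1$, and (H) where $|u|>1$. The latter set is null if $n\le3$, since then $\|u\|_{L^\infty}\le\|u\|_X\le1$. Using $a_{il}(u)\le1$, we get
\begin{align*}
e^{\rho pi+l}[G_1]_{q/p,il}&\le\mu(h_i)\,a_{il}(u)^p,\\
e^{\rho pi+l}[G_2]_{q/P,il}&\lesssim e^{-(\rho-1/8)(P-p)i}a_{il}(u)^p .
\end{align*}
Note that $\rho-\frac18-\frac\rho q\ge\frac18$, because $\rho\ge\frac12$ and $q\ge2$. Apply \eqref{master} and \eqref{theta} to $G_1$ and $G_2$, and sum over $l$. This gives
\[
a_{jk}(LF(u))\lesssim\|u\|_X^p\sum_{0\le i\le J}e^{-\eta|k-i|}\big(\mu(h_i)+h_i^{P-p}\big),
\]
where $J=\log(2(T+R+1))$, since $u=0$ on $D_{il}$ for $i>J$. By Young's inequality in $\ell^p$ and the monotonicity of $\mu$,
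\[
\sum_ka_{jk}(LF(u))^p\lesssim\|u\|_X^{p^2}\Big(1+\int_0^J\mu^p(e^{-s/8})\,ds\Big).
\]
The integral equals $8A(e^{J/8})$, which is at most $8A(e^J)\le8A(T)+C$.
\end{proof}

Choose $c_0$ and $\vep_0$ small, and suppose that $\vep\le\vep_0$ and $A(T)\le c_0\vep^{-p(p-1)}$. Then
\[
(1+A(T))^{1/p}\vep^{p-1}\le\big(\vep_0^{p(p-1)}+c_0\big)^{1/p}
\]
is as small as we wish. By Lemma \ref{lem-nonlin} and induction, the iterates
\[
u_0=0,\qquad u_{N+1}=\one_{[0,T)}\big(\vep u^0+LF(u_N)\big)
\]
satisfy $\|u_N\|_X\le2C_0\vep$. In particular, they are bounded in $L^q([0,S]\times\R^n)$ for every finite $S\le T$. By Lemma \ref{lem-contr} they converge in these spaces to the unique solution $u$ on $[0,T)$, and
\begin{equation}\label{apriori}
\|\one_{[0,T)}u\|_X\le2C_0\vep .
\end{equation}
If \eqref{dini} holds, then $T=\infty$ is admissible for small $\vep$. This proves Theorem \ref{thm-exist}.\qed

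\section{Blow up and upper bound of the lifespan}\label{sec-blow}

In this section $A(\infty)=\infty$, and $u$ is the solution on $[0,T)$ with $T=T(\vep)$. Since $\mu$ is nondecreasing, it is positive on $(0,\infty)$. We put $\rho_*=\rho-1/p$ and
\begin{gather*}
H(t)=t^{\rho(p-2)}\int|u(t,x)|^p\,dx,\qquad M(t)=\int F(u(t,x))\,dx,\\
U(b)=\int_0^b(b-s)M(s)\,ds,\qquad V(b)=\big(b^{-\rho-1}U(b)\big)^p .
\end{gather*}
The function $\mu_*(t)=\mu(t^{-\rho-3})$ is nonincreasing. A change of variables shows that
\begin{equation}\label{mustar}
\int_{t_1}^{t_2}\mu_*^p(t)\,\frac{dt}t\ge\frac{A(t_2)}{\rho+3}-\mu^p(1)\log t_1,\qquad1\le t_1\le t_2\le\infty .
\end{equation}

\subsection{Lower bounds from test functions}
For $0<\la\le1$ and a measurable $\zeta:\ms\to[-1,1]$, let
\[
\phi_{\la,\zeta}(x)=\int_{\ms}\zeta(\omega)e^{\la x\cdot\omega}\,d\omega,\qquad\phi_\la=\phi_{\la,1},\qquad\Phi_\la(t,x)=e^{-\la t}\phi_\la(x).
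\]
Since $\Delta\phi_{\la,\zeta}=\la^2\phi_{\la,\zeta}$ and $u(t)$ has compact support, \eqref{ie} gives
\begin{equation}\label{ident}
\begin{split}
e^{-\la t}\int u(t)\phi_{\la,\zeta}\,dx={}&\vep\int\Big(\frac{1+e^{-2\la t}}2f+\frac{1-e^{-2\la t}}{2\la}g\Big)\phi_{\la,\zeta}\,dx\\
&+\int_0^t\frac{1-e^{-2\la(t-s)}}{2\la}\,e^{-\la s}\int F(u(s))\phi_{\la,\zeta}\,dx\,ds .
\end{split}
\end{equation}
We have $|\phi_{\la,\zeta}|\le\phi_\la$, and the standard bounds $1\le\phi_\la(x)\lesssim(1+\la|x|)^{-\rho}e^{\la|x|}$. Treating $|x|\ge t/2$ and $|x|<t/2$ separately, we obtain
\begin{equation}\label{Phi}
\Phi_\la(t,x)\lesssim(1+\la t)^{-\rho}e^{-\la(t+R-|x|)/2},\qquad t\ge0,\ |x|\le t+R,
\end{equation}
uniformly in $\la$.

\begin{lem}\label{lem-test}
For $1\le t_1\le t<T$ and $0<\la\le1$,
\begin{align}
\int|u(t)|\Phi_\la(t)\,dx&\le C_\la H(t)^{1/p},\label{t1}\\
\int_{t_1}^tV(b)\,db&\lesssim H(t)+\vep^pt_1^{1-\rho p},\label{t2}\\
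M(t)&\ge\mu_*(t)\,t^{\rho_*-1}\big(H(t)-Ct^{-2p}\big).\label{t3}
\end{align}
\end{lem}

\begin{proof}
For $0<z<t+R$, let $v(z)$ be the surface integral of $t^{-\rho}|u(t)|$ over the sphere $|x|=t+R-z$. Set $v(z)=0$ for larger $z$. H\"older's inequality on these spheres gives $\|v\|_{L^p(0,\infty)}^p\lesssim H(t)$. By \eqref{Phi},
\begin{equation}\label{lap}
\int|u(t)|\Phi_\la(t)\,dx\lesssim\la^{-\rho}\int_0^\infty v(z)e^{-\la z/2}\,dz,
\end{equation}
and \eqref{t1} follows.

Next, use \eqref{ident} with $\zeta=1$ and $\la=1/b$, where $t_1\le b\le t$. The data term is $O(\vep b)$, and the integrand of the nonlinear term is nonnegative. For $s\le b$ we have
\[
\Phi_\la(s,x)\ge e^{-1},\qquad\frac{1-e^{-2\la(t-s)}}{2\la}\ge\frac{1-e^{-2\la(b-s)}}{2\la}\ge e^{-2}(b-s).
\]
So the nonlinear term is at least $e^{-3}U(b)$. Together with \eqref{lap}, this yields
\[
b^{-\rho-1}U(b)\lesssim\int_0^\infty v(bz)e^{-z/2}\,dz+\vep b^{-\rho}.
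\]
By Minkowski's inequality, the $L^p(db)$ norm of the integral is at most $\|v\|_{L^p}\int_0^\infty z^{-1/p}e^{-z/2}dz$. Since $\rho p>1$, we obtain \eqref{t2}.

Finally, monotonicity gives $F(u)\ge\mu(h)(|u|^p-h^p)$ for all $u\in\R$ and $h>0$. Take $h=t^{-\rho-3}$ and integrate over $|x|\le t+R$. This proves \eqref{t3}, because $\rho(2-p)=\rho_*-1$ and
\[
t^{n+\rho(p-2)}h^p=t^{1-3p}\le t^{-2p}.\qedhere
\]
\end{proof}

\subsection{Iteration procedure}

\begin{lem}\label{lem-slice}
Let $I\subset[1,T)$ be an interval on which $M(t)\ge K\mu_*(t)t^{\rho_*-1}$, where $K>0$. Then, for $0<h\le1$,
\[
\int_I\mu_*^p(t)\,\frac{dt}t\lesssim h+K^{-p}h^{-2p}\int_IV(b)\,db .
\]
\end{lem}

\begin{proof}
Let $t'=\inf I$. The part of $I$ below $e^ht'$ contributes at most $\mu^p(1)h$ to the left side. For the remaining $b\in I$, since $\mu_*$ is nonincreasing,
\[
U(b)\ge K\mu_*(b)\int_{e^{-h}b}^b(b-s)s^{\rho_*-1}\,ds\gtrsim Kh^2\mu_*(b)\,b^{\rho_*+1}.
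\]
As $(\rho_*-\rho)p=-1$, this says that $V(b)\gtrsim K^ph^{2p}\mu_*^p(b)/b$.
\end{proof}

\begin{prop}\label{prop-iter}
There is a constant $C_1$ with the following property. If $1\le t_1<T$ and
\[
H(t)\ge H_0\ge C_1\big(\vep^pt_1^{1-\rho p}+t_1^{-2p}\big)\qquad\text{for all }t\in[t_1,T),
\]
then $A(T)\lesssim1+\log t_1+H_0^{1-p}$.
\end{prop}

\begin{proof}
Let $Y(t)=H_0+\int_{t_1}^tV(b)\,db$. If $C_1$ is large, the error terms in \eqref{t2} and \eqref{t3} are absorbed by $H$. Hence $H\gtrsim Y$ and
\[
M(t)\gtrsim\mu_*(t)\,t^{\rho_*-1}Y(t)\qquad\text{on }[t_1,T).
\]
The function $Y$ is continuous and nondecreasing. So the sets
\[
I_\nu=\{t\in[t_1,T):2^\nu H_0\le Y(t)<2^{\nu+1}H_0\},\qquad\nu\ge0,
\]
are intervals that partition $[t_1,T)$, and $\int_{I_\nu}V\le2^\nu H_0$. Apply Lemma \ref{lem-slice} on $I_\nu$, with $K\sim2^\nu H_0$ and $h=2^{-\nu(p-1)/(4p)}$. We get
\[
\int_{I_\nu}\mu_*^p(t)\,\frac{dt}t\lesssim2^{-\nu(p-1)/(4p)}+2^{-\nu(p-1)/2}H_0^{1-p}.
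\]
Now sum over $\nu$ and use \eqref{mustar}.
\end{proof}

\subsection{Blow up for all nontrivial data}
Fix any $\vep>0$ and suppose that $T=\infty$. We show that $f=g=0$.

If $\liminf_{t\to\infty}H(t)>0$, then Proposition \ref{prop-iter} with large $t_1$ gives $A(\infty)<\infty$, a contradiction. So $H$ tends to zero along some sequence of times tending to infinity. Pass to the limit along this sequence in \eqref{ident}, with $\zeta=1$. By \eqref{t1} and monotone convergence,
\begin{equation}\label{vanish}
\vep\int(\la f+g)\phi_\la\,dx+\int_0^\infty\!\!\int F(u)\Phi_\la\,dx\,ds=0,\qquad0<\la\le1 .
\end{equation}
In particular, the double integral is finite.

Let $\fm$ be the image of the positive measure $F(u)\,dx\,ds\,d\omega$ under the map $(s,x,\omega)\mapsto s-x\cdot\omega$. It is supported in $[-R,\infty)$. Let $\fm_f$ and $\fm_g$ be the images of $f\,dx\,d\omega$ and $g\,dx\,d\omega$ under $(x,\omega)\mapsto-x\cdot\omega$. They are supported in $[-R,R]$.

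The left side of \eqref{vanish} is the Laplace transform of the distribution $\fm+\vep(\fm_f'+\fm_g)$. This transform is holomorphic for $\operatorname{Re}\la>0$ and vanishes on $(0,1]$, so it vanishes identically. By Fourier inversion on the line $\operatorname{Re}\la=1$, the distribution is zero. Thus $\fm$ is supported in $[-R,R]$.

If $s>R$, then $s-x\cdot\omega>R$ for at least half of the directions $\omega$. Since $F(u)\ge0$, it follows that $F(u)=0$ a.e.\ for $s>R$. Hence $u=0$ there.

The function $\tilde u(t)=u(R+1-t)$, $0\le t\le R+1$, has compact support, vanishes for $t<1$, and solves $\Box\tilde u=F(\tilde u)$. Therefore $\tilde u=LF(\tilde u)$, and Lemma \ref{lem-contr} with $v=0$ gives $\tilde u=0$. So $u=0$, and \eqref{ie} implies $f=g=0$. This proves the first assertion of Theorem \ref{thm-blow}.

\subsection{The sharp estimate of the lifespan}
Let $(f,g)\ne(0,0)$ and let $\vep$ be small. Define $T_1$ by $A(T_1)=c_0\vep^{-p(p-1)}$. Theorem \ref{thm-exist} gives $T\ge T_1$, which is the lower bound in \eqref{life}. Also $T_1>1/\vep$, since $A(1/\vep)\le\mu^p(1)\log(1/\vep)$.

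\begin{lem}\label{lem-seed}
For small $\vep$, we have $H(t)\gtrsim\vep^p$ on $[1/\vep,T)$.
\end{lem}

\begin{proof}
The function
\[
Q(\la,\omega)=\int(\la f+g)e^{\la x\cdot\omega}\,dx
\]
does not vanish identically on $(0,1]\times\ms$. Otherwise it would vanish for all $\la\in\mathbb C$, by analyticity. Comparing $(\la,\omega)$ with $(-\la,-\omega)$ would then show that the Fourier transforms of $f$ and $g$ are both zero.

Fix $\la\in(0,1]$ with $Q(\la,\cdot)\not\equiv0$, and let $\zeta=\operatorname{sgn}Q(\la,\cdot)$. For $t\ge1/\vep$ and small $\vep$, the data term in \eqref{ident} is at least $c\vep$.

Suppose first that $1/\vep\le t<T_1$, and put $u_1=\one_{[0,T_1)}u$. By \eqref{apriori}, $[u_1]_{q,jk}\le1$. Since $F(u_1)\lesssim|u_1|^p+|u_1|^P$ and $P\le q$, it follows that $[F(u_1)]_{1,jk}\lesssim[u_1]_{q,jk}^p$. By \eqref{Phi}, \eqref{strauss} and \eqref{apriori}, the absolute value of the nonlinear term in \eqref{ident} is at most a constant times
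\[
\sum_{j,k}e^{-\rho j}e^{nj+k}[u_1]_{q,jk}^p=\sum_je^{-j/p}\sum_ka_{jk}(u_1)^p\lesssim\vep^p .
\]
Thus \eqref{t1} gives $H(t)^{1/p}\gtrsim c\vep-C\vep^p\gtrsim\vep$.

By \eqref{t3}, we now have $M(t)\gtrsim\vep^p\mu_*(t)t^{\rho_*-1}$ on $[1/\vep,T_1)$. Lemma \ref{lem-slice} with $h=1$ and \eqref{mustar} imply
\[
\int_{1/\vep}^{T_1}V(b)\,db\gtrsim\vep^{p^2}\big(A(T_1)-C\log(1/\vep)\big)\gtrsim\vep^p .
\]
For $T_1\le t<T$, apply \eqref{t2} with $t_1=1/\vep$. Its error term is $\vep^{p+\rho p-1}=o(\vep^p)$, so again $H(t)\gtrsim\vep^p$.
\end{proof}

By Lemma \ref{lem-seed}, Proposition \ref{prop-iter} applies for small $\vep$, with $t_1=1/\vep$ and $H_0=c\vep^p$. We conclude that
\[
A(T(\vep))\lesssim1+\log(1/\vep)+\vep^{-p(p-1)}\lesssim\vep^{-p(p-1)} .
\]
This completes the proof of Theorem \ref{thm-blow}.\qed

\section{The role of monotonicity: proof of Proposition \ref{prop-mono}}\label{sec-mono}

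With $\varphi$ as in the proof of Proposition \ref{prop-block}, define $\mu(0)=0$ and
\[
\mu(e^{-s})=\sum_{\nu\ge1}\varphi(s-2^\nu).
\]
Each bump contributes the same positive amount to the integral in \eqref{dini}, so that integral diverges. The function $F$ is $C^1$ with compact support. We may therefore fix any admissible $P$, and Lemma \ref{lem-contr}, which does not use monotonicity, remains valid.

Choose $\delta>0$ so small that $p_\pm=p\pm\delta\in(1,P)$ and $\Theta_{q/p_\pm}(m)\le e^{-\eta|m|/2}$ for all $m$. If $F(u)\ne0$, then $|u|\sim e^{-2^\nu}$ for some $\nu$. Hence, for $h=e^{-z}$,
\[
F(u)\lesssim\theta(z)\,h^p\sum_\pm\Big(\frac{|u|}h\Big)^{p_\pm},\qquad\theta(z):=\sum_{\nu\ge1}e^{-\delta|z-2^\nu|}.
\]

Suppose that $\sup_{i,l}a_{il}(u)\le2C_0\vep$. On $D_{il}$ take $h=\vep e^{-\rho i-l/p}$, so that $[u/h]_{q,il}\le2C_0$ and
\[
z=z_i+l/p,\qquad z_i=\log(1/\vep)+\rho i .
\]
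Applying \eqref{master} with $r=q/p_\pm$, we obtain
\[
a_{jk}(LF(u))\lesssim\vep^p\sum_{i\ge0}e^{-\eta|k-i|/2}\sum_{l=0}^i\theta(z_i+l/p).
\]
Since $1/p<\rho$, the points $z_i+l/p$ lie in $[z_i,2z_i]$, and there are at most $1+pz_i$ of them. At most four indices $\nu$ satisfy $2^\nu\in[z_i/2,4z_i]$, and each contributes $O(1)$ to the inner sum. The other indices contribute $O((1+z_i)^2e^{-\delta z_i/2})$ in total. So the inner sum is uniformly bounded, and
\[
\sup_{j,k}a_{jk}(LF(u))\lesssim\vep^p .
\]
For small $\vep$, the iterates of Section \ref{sec-exist} with $T=\infty$ therefore satisfy $\sup_{j,k}a_{jk}(u_N)\le2C_0\vep$. By Lemma \ref{lem-contr} they converge to a global solution.\qed

\begin{thebibliography}{99}

\bibitem{AKT} R. Agemi, Y. Kurokawa and H. Takamura, \emph{Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions}, J. Differential Equations 167 (2000), 87--133.

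\bibitem{CP} W. Chen and A. Palmieri, \emph{On the threshold nature of the Dini continuity for a Glassey derivative-type nonlinearity in a critical semilinear wave equation}, arXiv:2306.11478.

\bibitem{CR} W. Chen and M. Reissig, \emph{On the critical regularity of nonlinearities for semilinear classical wave equations}, arXiv:2306.11471.

\bibitem{EGR} M. R. Ebert, G. Girardi and M. Reissig, \emph{Critical regularity of nonlinearities in semilinear classical damped wave equations}, Math. Ann. 378 (2020), 1311--1326.

\bibitem{GLS} V. Georgiev, H. Lindblad and C. D. Sogge, \emph{Weighted Strichartz estimates and global existence for semilinear wave equations}, Amer. J. Math. 119 (1997), 1291--1319.

\bibitem{Gl1} R. T. Glassey, \emph{Finite-time blow-up for solutions of nonlinear wave equations}, Math. Z. 177 (1981), 323--340.

\bibitem{Gl2} R. T. Glassey, \emph{Existence in the large for $\Box u=F(u)$ in two space dimensions}, Math. Z. 178 (1981), 233--261.

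\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{ITW} M. Ikeda, Z. Tu and C. Wang, \emph{Blow-up of damped semilinear wave equation with short range potential and critical power nonlinearity}, arXiv:2610.25668.

\bibitem{John} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. 28 (1979), 235--268.

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{Long-time existence for small amplitude semilinear wave equations}, Amer. J. Math. 118 (1996), 1047--1135.

\bibitem{Schaeffer} J. Schaeffer, \emph{The equation $u_{tt}-\Delta u=|u|^p$ for the critical value of $p$}, Proc. Roy. Soc. Edinburgh Sect. A 101 (1985), 31--44.

\bibitem{Sideris} T. C. Sideris, \emph{Nonexistence of global solutions to semilinear wave equations in high dimensions}, J. Differential Equations 52 (1984), 378--406.

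\bibitem{Sogge} C. D. Sogge, \emph{Lectures on Non-Linear Wave Equations}, 2nd ed., International Press, 2008.

\bibitem{Strauss} W. A. Strauss, \emph{Nonlinear scattering theory at low energy}, J. Funct. Anal. 41 (1981), 110--133.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.

\bibitem{TW} H. Takamura and K. Wakasa, \emph{The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions}, J. Differential Equations 251 (2011), 1157--1171.

\bibitem{TW14} H. Takamura and K. Wakasa, \emph{Almost global solutions of semilinear wave equations with the critical exponent in high dimensions}, arXiv:1404.4471.

\bibitem{Tataru} D. Tataru, \emph{Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation}, Trans. Amer. Math. Soc. 353 (2001), 795--807.

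\bibitem{WY} K. Wakasa and B. Yordanov, \emph{Blow-up of solutions to critical semilinear wave equations with variable coefficients}, J. Differential Equations 266 (2019), 5360--5376.

\bibitem{WZ} C. Wang and X. Zhang, \emph{Critical conditions of nonlinearities in the John problem}, arXiv:2405.12761.

\bibitem{YZ} B. T. Yordanov and Q. S. Zhang, \emph{Finite time blow up for critical wave equations in high dimensions}, J. Funct. Anal. 231 (2006), 361--374.

\bibitem{Zhou92} Y. Zhou, \emph{Blow up of classical solutions to $\Box u=|u|^{1+\alpha}$ in three space dimensions}, J. Partial Differential Equations 5 (1992), 21--32.

\bibitem{Zhou93} Y. Zhou, \emph{Life span of classical solutions to $\Box u=|u|^p$ in two space dimensions}, Chinese Ann. Math. Ser. B 14 (1993), 225--236.

\bibitem{Zhou07} Y. Zhou, \emph{Blow up of solutions to semilinear wave equations with critical exponent in high dimensions}, Chinese Ann. Math. Ser. B 28 (2007), 205--212.

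\bibitem{ZH} Y. Zhou and W. Han, \emph{Life-span of solutions to critical semilinear wave equations}, Comm. Partial Differential Equations 39 (2014), 439--451.

\end{thebibliography}

\end{document}
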